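\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\AL}{AL}
\DeclareMathOperator{\ASp}{ASp}
\DeclareMathOperator{\AO}{AO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
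\DeclareMathOperator{\Cent}{C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}[1]{\overline{#1}}

\title{Twisted forms of classical groups by linear descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voronetsky's classification of twisted forms of classical group schemes by augmented odd form algebras. The nilpotent part of such an algebra is encoded by one quadratic map, so descent for modules suffices. The automorphisms of the split algebras are found by a single Skolem--Noether argument, which also covers the odd orthogonal case when $2$ is not invertible. The description of classical isotropic groups then follows from a weight decomposition.
\end{abstract}

\section{Introduction}

Andr\'e Weil \cite{Weil} described the classical groups over a field in terms of algebras with involution. In characteristic $2$ the even orthogonal groups require quadratic pairs, see \cite{KMRT}. Baptiste Calm\`es and Jean Fasel \cite{CF} extended this theory to an arbitrary base, see also \cite{GNR, Srimathy}. In that approach the odd orthogonal groups are treated separately, by means of quadratic modules.

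Egor Voronetsky \cite{Twisted} found one kind of object that serves for all types, the augmented odd form algebra. It is a ring with involution together with a $2$-step nilpotent group, which generalizes the form parameters of Anthony Bak \cite{Bak} and Victor Petrov \cite{Petrov}. His main result is that, with a list of exceptions, the twisted forms of $\GL(n)$, $\SL(n)^m$, $\Sp(2n)^m$, $\SO(n)^m$, $\PGL(n)^m$, $\PSp(2n)^m$, $\PSO(n)^m$, $\GSp(2n)$, $\GSO(n)$, and $\Spin(n)^m$ over any commutative ring are obtained from such algebras. The proof develops scalar extension and descent for nilpotent groups. It determines the unitary group in odd rank by an embedding into even rank and the Jacobian and fibral criteria. Finally, it shows type by type, using transvections and dilations, that the group generates the algebra as an fppf sheaf.

We prove the same result without these three steps. For the algebras in question the nilpotent group is determined by a submodule $\Lambda \leq R$ and a quadratic map $R \to R / \Lambda$, and these descend as modules do. In the symplectic and orthogonal cases $R = M \otimes M$, and a Skolem--Noether argument shows that every automorphism is locally $g \otimes g$ for an isometry $g$. This argument uses only that the bilinear form on $M$ takes the value $1$. So it makes no difference that in odd rank $R$ may be neither unital nor Azumaya. Once the automorphisms are known explicitly, no generation statement is needed. The unitary group in odd rank is found by dividing by $2$ over $\Z$. The only deep input to the classification is the description of automorphisms of split reductive groups from \cite{SGA3}, which \cite{Twisted} uses as well. From \cite{Twisted} we take only the definitions.

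Several ingredients are known. Computing the automorphisms of an algebra and comparing them with those of the Dynkin diagram is the method of \cite{Weil}, \cite[\S 26]{KMRT}, and \cite{CF}. The model $M \otimes M$ is the canonical construction of \cite{Twisted}, and projective unitary groups of classical algebras are already discussed in \cite{Stability}. The passage between odd form parameters and quadratic forms goes back to \cite{Petrov}, and for unital rings it is recorded in \cite[\S 2]{Twisted} and \cite[\S 3]{Solvability}. The latter paper uses unital odd form algebras for the types $\mathsf A$, $\mathsf C$, $\mathsf D$, but returns to quadratic modules for the type $\mathsf B$. Lemma \ref{skolem} is the usual Morita-theoretic proof of the Skolem--Noether theorem. Our contribution is to run these arguments on the non-unital algebra itself, for all types at once.

Our exceptions are those of \cite{Twisted}, with two necessary additions for the spin groups. The twisted forms of the added groups are still classified, through isomorphisms of small rank. Statement numbers in \cite{Twisted} refer to its arXiv text.

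Sections 2 and 3 reduce odd form algebras and their descent to linear algebra. Section 4 introduces the classical algebras. The main result is proved in sections 5 and 6. Section 7 adds a short proof of the description of isotropic groups.

\section{Odd form algebras}

Throughout, $K$ is a commutative unital ring. Algebras over $K$ are associative and possibly non-unital, involutions are $K$-linear, and $R \rtimes K$ is the algebra $R$ with an identity adjoined. The word ``locally'' refers to the fppf topology unless we say otherwise, and quotients of group schemes are fppf sheaves. Finite groups are regarded as constant group schemes. We write $G^\circ$ for the fiberwise identity component of $G$, $\Cent(G)$ for its scheme-theoretic center, and $G \wr \mathrm S_m$ for $G^m \rtimes \mathrm S_m$.

An augmented odd form $K$-algebra $X = (R, \Delta, \D)$ consists of an algebra $R$ with involution, a group $(\Delta, \dotplus)$ on which the multiplicative monoid of $R \rtimes K$ acts from the right by endomorphisms, an invariant subgroup $\D \leq \Delta$ with a $K$-module structure, maps $\pi, \rho \colon \Delta \to R$, and a linear map $\phi \colon R \to \D$. For $u, v \in \Delta$, $a \in R$, and $c, d \in R \rtimes K$ one requires
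\begin{itemize}
\item $\pi(u \dotplus v) = \pi(u) + \pi(v)$, $\pi(u \cdot c) = \pi(u) c$, $\pi(\D) = 0$;
\item $\rho(u \dotplus v) = \rho(u) - \inv{\pi(u)} \pi(v) + \rho(v)$, $\rho(u \cdot c) = \inv c \rho(u) c$;
\item $\rho(u) + \inv{\rho(u)} + \inv{\pi(u)} \pi(u) = 0$, $\rho(\phi(a)) = a - \inv a$;
\item $\phi(a) \cdot c = \phi(\inv c a c)$, and $\phi(a)$ is trivial if $a = \inv a$;
\item $[u, v] = \phi(-\inv{\pi(u)} \pi(v))$, $u \cdot (c + d) = u \cdot c \dotplus \phi(\inv d \rho(u) c) \dotplus u \cdot d$;
\item $\rho$ and the action of $a$ are linear on $\D$, and $v \cdot k = k^2 v$ for $v \in \D$, $k \in K$.
\end{itemize}
Then $\Delta / \D$ is a $K$-module. We call $X$ \emph{tight} if $\pi \colon \Delta / \D \to R$ is bijective and $\rho \colon \D \to R$ is injective.

A \emph{quadratic datum} $(R, \Lambda, \kappa)$ consists of an algebra $R$ with involution, a submodule $\Lambda$ such that
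$$\{a - \inv a \mid a \in R\} \leq \Lambda \leq \{a \in R \mid a + \inv a = 0\}, \qquad \inv c \Lambda c \leq \Lambda \text{ for } c \in R \rtimes K,$$
and a map $\kappa \colon R \to R / \Lambda$ such that for $a, b \in R$ and $c \in R \rtimes K$
\begin{equation}\label{kappa}
\kappa(a + b) = \kappa(a) + \inv a b + \kappa(b), \quad \kappa(a) + \inv{\kappa(a)} = \inv a a, \quad \kappa(ac) = \inv c \kappa(a) c.
\end{equation}
The middle identity is an equality in $R$, and its left side does not depend on the representative of $\kappa(a)$.

\begin{lemma}\label{linearize}
The category of tight algebras is equivalent to the category of quadratic data. The algebra corresponding to $(R, \Lambda, \kappa)$ has
$$\Delta = \{(a, b) \in R \times R \mid \kappa(a) + b = 0 \text{ in } R / \Lambda\}, \qquad \D = 0 \times \Lambda,$$
with $\pi$ and $\rho$ the two projections.
\end{lemma}
\begin{proof}
For tight $X$ put $\Lambda = \rho(\D)$ and $\kappa(\pi(u)) = -\rho(u) + \Lambda$. This is well defined, since elements with the same $\pi$ differ by an element of $\D$. The map $(\pi, \rho)$ identifies $\Delta$ with the set from the statement. The axioms for $\pi$ and $\rho$ become \eqref{kappa}, the conditions on $\Lambda$, and the formulas
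$$(a, b) \dotplus (a', b') = (a + a', b - \inv a a' + b'), \quad (a, b) \cdot c = (ac, \inv c b c), \quad \phi(a) = (0, a - \inv a).$$
Conversely, for a quadratic datum these formulas preserve $\Delta$ by \eqref{kappa}, and $(-a, \inv b)$ is inverse to $(a, b)$. The axioms follow by comparing coordinates and using $b + \inv b + \inv a a = 0$.
\end{proof}

From now on we identify tight algebras with quadratic data. The unitary group of \cite{Twisted} consists of those $g = 1 + \beta \in 1 + R$ with $g^{-1} = \inv g$ for which $(\beta, \inv \beta) \in \Delta$. Thus
$$\U(X) = \{g = 1 + \beta \mid g \inv g = \inv g g = 1,\ \kappa(\beta) + \beta = 0 \text{ in } R / \Lambda\}.$$
By \eqref{kappa} we have $\kappa(ga) = \kappa(a)$ for $g \in \U(X)$, so $\U(X)$ acts on $X$ by conjugation. The projective unitary group $\PU(X)$ is the automorphism group of $(R, \Delta)$ over $K$. For tight $X$ it is the automorphism group of $(R, \Lambda, \kappa)$.

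\section{Descent}

Let $E$ be a commutative $K$-algebra. A \emph{scalar extension} of $X$ to $E$ is a morphism to an augmented odd form $E$-algebra $(R', \Delta', \D')$ that induces isomorphisms
$$E \otimes R \cong R', \qquad E \otimes \D \cong \D', \qquad E \otimes (\Delta / \D) \cong \Delta' / \D'.$$
A twisted form of $X$ is an algebra that locally has the same scalar extensions as $X$.

These are the twisted forms of \cite[\S 4]{Twisted}. There the extended group is presented by the generators $E \otimes \D$ and $u \boxtimes e$, and modulo $E \otimes \D$ the relations are those of $E \otimes (\Delta / \D)$. The extension is called well-defined if $E \otimes \D$ embeds, and for flat $E$ it is then an extension in our sense. Conversely, if $\Delta'$ exists, then its elements $u \cdot e$ satisfy the relations, and the presented group maps onto $\Delta'$ isomorphically by the five lemma.

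A quadratic map between modules is determined by its polar form and its values on generators. In particular, if $\kappa$ is quadratic with polar form $\inv a b$, then the last two identities in \eqref{kappa} need to be checked only on generators. Indeed, taking them in order, both sides have the same polar form in each variable.

Call a tight algebra \emph{finite} if $R$ and $R / \Lambda$ are finite projective $K$-modules.

\begin{lemma}\label{descent}
A finite tight algebra has a unique scalar extension to every $E$, and it is finite tight. Finite tight algebras and their morphisms satisfy effective faithfully flat descent. All twisted forms of a finite tight algebra are finite tight.
\end{lemma}
\begin{proof}
Since $R$ is projective, $\kappa(a) = s(a, a)$ for a bilinear map $s \colon R \times R \to R / \Lambda$. Extending $s$ gives a quadratic map $\kappa_E$ with polar form $\inv a b$. By the remark above $(E \otimes R, E \otimes \Lambda, \kappa_E)$ is a quadratic datum, and $\kappa_E$ is the only extension of $\kappa$ with this property.

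Let $(R', \Lambda', \kappa')$ carry a descent datum for a faithfully flat $E / K$. Descent for modules gives $R$, $\Lambda$, the product, and the involution. If $a \in R'$ is invariant under the descent datum, then so is $\kappa'(a)$. Hence $\kappa'$ restricts to $\kappa \colon R \to R / \Lambda$, and $\kappa_E = \kappa'$ by uniqueness. Morphisms are linear maps subject to identities, so they also descend.

Finally, bijectivity of $\Delta / \D \to R$, injectivity of $\D \to R$, and finite projectivity can be tested after a faithfully flat extension.
\end{proof}

So for finite tight $X$ we may regard $\U(X)$ and $\PU(X)$ as fppf sheaves, and the twisted forms of $X$ correspond to $\PU(X)$-torsors.

\section{Classical odd form algebras}

The linear algebra $\AL(n, K)$ has $R = \Mat(n, K) \times \Mat(n, K)$, the involution $(a, b) \mapsto (b^{\mathsf T}, a^{\mathsf T})$, and the maximal $\Lambda = \{r \mid r + \inv r = 0\}$. The map $r \mapsto r + \inv r$ identifies $R / \Lambda$ with the hermitian elements, so $\kappa$ is determined by \eqref{kappa}. Clearly, the unitary group is $\{(g, (g^{\mathsf T})^{-1})\} \cong \GL(n)$.

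For the other types let $M$ be free of rank $N = 2n$ or $N = 2n + 1$. Its basis consists of $e_i$ for $1 \leq |i| \leq n$ and, if $N$ is odd, $e_0$. Take $\eps = 1$ in the orthogonal case and $\eps = -1$, $N = 2n$ in the symplectic case. Put
$$Q(x, y) = \sum_{i \geq 0} x_i y_{-i}, \qquad B(x, y) = Q(x, y) + \eps Q(y, x).$$
Let $q(x) = Q(x, x)$ if $\eps = 1$ and $q = 0$ if $\eps = -1$. The algebras $\AO(N, K)$ and $\ASp(2n, K)$ have $R = M \otimes M$ with
$$(x \otimes y)(x' \otimes y') = B(y, x')\, x \otimes y', \qquad \inv{x \otimes y} = \eps\, y \otimes x.$$
The submodule $\Lambda$ is the kernel of $R \to \Sym^2 M$ for $\eps = 1$ and of $R \to \wedge^2 M$ for $\eps = -1$. In the second case it is maximal. We set $\kappa(a) = s(a, a)$, where $s(x \otimes y, x' \otimes y') = \eps Q(x, x')\, y \otimes y'$. The polar form of $\kappa$ is $\inv a b$, and
$$\kappa(x \otimes y) = q(x)\, y \otimes y \quad \text{in } R / \Lambda.$$
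The remaining identities \eqref{kappa} are immediate on pure tensors.

These are the algebras of \cite[\S 5]{Twisted}. For $\AO$ and $\ASp$ the basis used there is $e_{ij} = \pm e_i \otimes e_{-j}$, and $\Delta$ is generated by $\D$ and the scalar multiples of $(e_{ij}, 0)$ for $i \neq 0$ and of $(e_{0j}, -e_{-j, j})$. We write $\AL(n, K^m)$, $\ASp(2n, K^m)$, $\AO(N, K^m)$ for the $m$-th powers. They are finite tight, and their twisted forms are called \emph{classical}.

Let $H$ be the isometry group scheme of $(B, q)$, that is, $\Sp(2n)$ or $\Orth(N)$. We use the following standard facts, see \cite[Appendix C]{Conrad} and \cite[chapter IV]{Knus}. The group $\SO(N)$ is smooth over $\Z$ with connected fibers. We have $\Orth(2n + 1) = \SO(2n + 1) \times \mu_2$, where the first factor is the kernel of the determinant. For $n \geq 1$ we have $\Orth(2n) = \SO(2n) \rtimes \Z / 2\Z$, where the second factor exchanges $e_n$ and $e_{-n}$. By definition $\PSp(2n) = \Sp(2n) / \mu_2$, $\PSO(2n) = \SO(2n) / \mu_2$, and $\PSO(2n + 1) = \SO(2n + 1)$.

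The algebra $R$ acts on $M$ by $(x \otimes y) v = B(y, v) x$, and $B(av, w) = B(v, \inv a w)$. Conjugation by a unitary element $g$ is the map $g \otimes g$.

\begin{prop}\label{unitary}
The action on $M$ gives $\U(\ASp(2n, K)) \cong \Sp(2n)$ and $\U(\AO(2n, K)) \cong \Orth(2n)$. Also $\U(\AO(2n + 1, K)) \cong \SO(2n + 1) \times \Z / 2\Z$, where the first factor acts on $M$ in the standard way.
\end{prop}
\begin{proof}
If $B$ is perfect, then $R = \End(M)$ with the adjoint involution. This settles the symplectic case, since for maximal $\Lambda$ the condition on $\kappa$ follows from $\inv g g = 1$. In the orthogonal case attach to $c \in R / \Lambda$ the quadratic form $v \mapsto B(v, cv)$. Then $\kappa(a)$ gives $q(av)$, as one sees on pure tensors and polar forms. So $\kappa(\beta) + \beta$ gives $q(gv) - q(v)$ for $g = 1 + \beta$. Hence $\U$ maps to $\Orth(N)$. If $B$ is perfect, then $R / \Lambda$ is identified with the module of quadratic forms and $\U \cong \Orth(N)$. This applies if $N$ is even or $2$ is invertible.

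Now let $N = 2n + 1$. The coordinate ring $E$ of $\SO(N)$ over $\Z$ is torsion-free. Let $h \in \SO(N, E)$ be the universal point. Over $E$ the map $R \to \End(M)$ is injective, and its image consists of the endomorphisms sending $e_0$ into $2M$. Modulo $2$ the form $B$ is alternating with radical spanned by $e_0$. So $h e_0 \equiv t e_0$ for some $t$, and $h$ is symplectic on the quotient by the radical. It follows that $t \equiv \det h = 1$. Hence $h = 1 + \beta$ for a unique $\beta \in R$. The equations defining $\U$ hold for $\beta$ over $E[1/2]$, and therefore over $E$. The resulting morphism $\SO(N) \to \U$ is multiplicative, because $R$ acts faithfully over $E \otimes E$. After base change to $K$ it is a section of $\U \to \Orth(N) / \mu_2 = \SO(N)$.

If $1 + \beta$ lies in the kernel of the last map, then $\beta$ and $\inv \beta$ act on $M$ by the same scalar. This forces $\beta = k \bigl(e_0 \otimes e_0 + 2 \sum_{i \neq 0} e_i \otimes e_{-i}\bigr)$ for some $k$. For such $\beta$ we have
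$$\kappa(\beta) + \beta = (k^2 + k) \Bigl(e_0^2 + 4 \sum_{i > 0} e_i e_{-i}\Bigr) \in \Sym^2 M,$$
and $k^2 + k = 0$ implies $(1 + \beta)^2 = 1$. So the kernel is the group scheme $k^2 + k = 0$. It is $\Z / 2\Z$, hence it is central.
\end{proof}

\section{Automorphisms}

Let $V$ and $W$ be finite free modules with a bilinear pairing such that $\langle y_0, x_0 \rangle = 1$ for some $y_0 \in W$, $x_0 \in V$. The pairing may be degenerate. Make $A = V \otimes W$ an algebra by $(x \otimes y)(x' \otimes y') = \langle y, x' \rangle\, x \otimes y'$. Examples are $\Mat(n, K)$ for $n \geq 1$ and $M \otimes M$ for $N \geq 2$.

\begin{lemma}\label{skolem}
Zariski locally every automorphism of the algebra $A^r$ permutes the factors, and every automorphism of $A$ is $g \otimes h$ for some $g \in \GL(V)$, $h \in \GL(W)$.
\end{lemma}
\begin{proof}
All data are finitely presented, so we may assume that $K$ is local. The idempotent $e = x_0 \otimes y_0$ satisfies $eAe = Ke \cong K$ and $AeA = A$. Moreover, $Ae \cong V$ and $eA \cong W$, and the product $Ae \times eA \to A$ is the tensor product.

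Let $\theta$ be an automorphism of $A^r$. Place $e$ in any one factor and put $f = \theta(e)$. The components of $f$ are orthogonal idempotents of the local ring $f A^r f \cong K$, so only one of them is nonzero. Since $e$ generates its factor as an ideal, $\theta$ maps each factor into a factor. As $\theta$ is onto, it permutes them.

Now let $r = 1$. From $AfA = A$ we get $eAe = (eAf)(fAe)$. Since $K$ is local, there are $u \in eAf$ and $v \in fAe$ with $uv = e$. Then $vu$ is a nonzero idempotent of $fAf \cong K$, so $vu = f$. Thus $g(a) = \theta(a) v$ and $h(b) = u \theta(b)$ are linear automorphisms of $Ae$ and $eA$, and $\theta(ab) = \theta(a) f \theta(b) = g(a) h(b)$.
\end{proof}

\begin{prop}\label{projective}
The group $\PU(\AO(1, K))$ is trivial. For $n \geq 1$ we have
\begin{align*}
\PU(\AL(n, K^m)) &= (\PGL(n) \rtimes \Z / 2\Z) \wr \mathrm S_m,\\
\PU(\ASp(2n, K^m)) &= \PSp(2n) \wr \mathrm S_m,\\
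\PU(\AO(2n, K^m)) &= (\PSO(2n) \rtimes \Z / 2\Z) \wr \mathrm S_m,\\
\PU(\AO(2n + 1, K^m)) &= \SO(2n + 1) \wr \mathrm S_m.
\end{align*}
In the first line $\Z / 2\Z$ acts by $(a, b) \mapsto (b, a)$. In the others an isometry $g$ acts by $g \otimes g$.
\end{prop}
\begin{proof}
In $\AO(1, K)$ we have $R = Ke$, $\Lambda = 0$, and $\kappa(te) = t^2 e$. So an automorphism $e \mapsto te$ satisfies $t^2 = t$, that is, $t = 1$.

In the linear case an automorphism locally permutes the $2m$ matrix factors, respecting the pairs exchanged by the involution. Modulo $(\Z / 2\Z) \wr \mathrm S_m$ it preserves every factor, and then it is determined by its action on the first factor of each pair. There it is a multiplicative map $g \otimes h$, which is conjugation by $g$. Conversely, all these conjugations come from the unitary group.

In the other cases lemma \ref{skolem} reduces us to $m = 1$ and $\theta = g \otimes h$. Since $\theta$ commutes with the involution, $g \otimes h = h \otimes g$ in $\End(M) \otimes \End(M)$. Apply to the first factor a linear functional that takes the value $1$ at $g$. We get $h = tg$, where $t$ must be a unit. After adjoining $\sqrt t$ and rescaling, $\theta = g \otimes g$. Now $\theta$ is multiplicative if and only if $g$ preserves $B$. In the orthogonal case it preserves $\kappa$ if and only if, in addition, $q(gx)\, (gy)^2 = q(x)\, (gy)^2$ in $\Sym^2 M$ for all $x$ and $y$. Taking for $gy$ a basis vector, we see that this means $q(gx) = q(x)$. Finally, $g \otimes g = 1$ exactly for $g \in \mu_2$. Hence $\PU = H / \mu_2$.
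\end{proof}

Thus $\PU(X) = \PU(X)^\circ \rtimes \Gamma$, where $\Gamma$ is $(\Z / 2\Z) \wr \mathrm S_m$ or $\mathrm S_m$. By propositions \ref{unitary} and \ref{projective}, each group $G$ in the next theorem is obtained from its split algebra $X$ by one of three rules:
\begin{itemize}
\item $G = \U(X)^\circ$ for $\GL(n)^m$, $\Sp(2n)^m$, and $\SO(n)^m$;
\item $G$ is the derived subgroup of $\U(X)$ for $\SL(n)^m$;
\item $G = \PU(X)^\circ$ for the projective groups.
\end{itemize}
These rules commute with base change. So they give a canonical homomorphism $\PU(X) \to \Aut(G)$, and they attach a twisted form $G(X')$ of $G$ to every twisted form $X'$ of $X$.

We now quote \cite[Exp. XXIV, theorem 1.3]{SGA3}, see also \cite[theorem 7.1.9]{Conrad}. For a split reductive group scheme $G$ with split maximal torus $T$ there is an exact sequence of sheaves
\begin{equation}\label{sga}
1 \to G / \Cent(G) \to \Aut(G) \to \Out(G) \to 1.
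\end{equation}
Here $\Out(G)$ is the constant group of automorphisms of the root datum modulo the Weyl group. An automorphism normalizing $T$ goes to the class of its action on the root datum. If $G$ is simply connected or adjoint, then $\Out(G)$ is the automorphism group of the Dynkin diagram.

If $G$ has derived subgroup $G'$ and a maximal central torus of rank $1$, then
\begin{equation}\label{sign}
\Out(G) \hookrightarrow \Out(G') \times \{\pm 1\},
\end{equation}
where the sign is the action on that torus. Indeed, the coroots and the central cocharacters span the cocharacter lattice over $\mathbb Q$.

\begin{theorem}\label{main}
Let $G$ be one of $\GL(n)^m$, $\SL(n)^m$, $\Sp(2n)^m$, $\SO(n)^m$, $\PGL(n)^m$, $\PSp(2n)^m$, $\PSO(n)^m$ over a commutative ring $K$, and let $X$ be its split classical odd form algebra. Exclude the following groups:
\begin{itemize}
\item $\SL(1)^m$, $\SL(2)^m$, $\PGL(1)^m$, $\PGL(2)^m$, $\SO(2)^m$, $\PSO(2)^m$, $\PSO(8)^m$ with $m \geq 1$;
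\item $\GL(n)^m$, $\SO(1)^m$, $\PSO(1)^m$, $\PSO(4)^m$ with $n \geq 1$ and $m \geq 2$.
\end{itemize}
Then $\PU(X) \to \Aut(G)$ is an isomorphism. Moreover, $X' \mapsto G(X')$ is an equivalence between the groupoids of twisted forms of $X$ and of $G$.
\end{theorem}
\begin{proof}
If $X = 0$ or $X = \AO(1, K)$, then both groups are trivial. Otherwise proposition \ref{projective} shows that $\PU(X)^\circ$ is $G / \Cent(G)$, acting by inner automorphisms. The group $\Gamma$ normalizes the diagonal torus. By \eqref{sga} it remains to show that $\Gamma \to \Out(G)$ is bijective.

\emph{Simply connected and adjoint groups.} The Dynkin diagram is a union of $m$ copies of one diagram, and $\mathrm S_m$ permutes the copies. In the linear case $\Z / 2\Z$ acts on characters by $-1$, so it reverses $\mathsf A_{n - 1}$. This is nontrivial because $n \geq 3$. In the even orthogonal case $\Z / 2\Z$ exchanges the last two nodes of $\mathsf D_\ell$, $\ell \geq 2$. There are no other diagram automorphisms, except for $\mathsf D_4$ and for several copies of $\mathsf D_2$, and these cases are excluded.

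\emph{The groups $\SO(2\ell)^m$ with $\ell \geq 2$.} The character lattice has a basis $\chi_{ki}$, $1 \leq k \leq m$, $1 \leq i \leq \ell$, and the roots are $\pm \chi_{ki} \pm \chi_{kj}$ for $i \neq j$. Since $\sum_\alpha \alpha \otimes \alpha = 4(\ell - 1) \sum_{k, i} \chi_{ki} \otimes \chi_{ki}$, an automorphism of the root datum is an integral orthogonal matrix, that is, a signed permutation. It permutes the $m$ blocks, because two basis vectors lie in one block exactly when their difference is a root. The Weyl group consists of the permutations and even sign changes within each block. So the quotient is $\Gamma$.

\emph{The group $\GL(n)$.} The generator of $\Gamma$ has sign $-1$ in \eqref{sign}. For $n \leq 2$ the group $\Out(\SL(n))$ is trivial, and we are done. For $n \geq 3$ it has order $2$, but the pair $(1, -1)$ does not occur, since such an automorphism would both fix and invert the center $\mu_n$ of $\SL(n)$. So again $\Out(G) = \Gamma$.

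For the last claim, descent is effective for affine group schemes and, by lemma \ref{descent}, for twisted forms of $X$. So both groupoids are equivalent to the groupoid of torsors under $\PU(X) \cong \Aut(G)$. The functor $X' \mapsto G(X')$ commutes with base change, hence it is this equivalence.
\end{proof}

\section{Other classical groups}

Let $X$ be $\ASp(2n, K)$ or $\AO(2n, K)$, so that $R = \End(M)$. Realize $Y = \AL(2n, K)$ on the ring $R \times R$ with the involution $(a, b) \mapsto (\inv b, \inv a)$. The diagonal embeds $X$ into $Y$, and this is the classical pair of \cite[\S 7]{Twisted}. Let $\Aut(Y; X)$ be the stabilizer of $X$ in $\PU(Y)$, and let $\GU(Y; X)$ be its preimage in $\U(Y) = \{(g, \inv g^{\,-1})\}$.

If such an element normalizes $X$, then by proposition \ref{projective} the map $g$ is locally a scalar multiple of an isometry. So $g$ is a similitude. Conversely, a similitude with multiplier $\lambda$ has $\inv g^{\,-1} = \lambda^{-1} g$ and normalizes $X$. Hence $\GU(Y; X)^\circ$ is $\GSp(2n)$ or $\GSO(2n)$.

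\begin{theorem}\label{similitudes}
Let $G$ be $\GSp(2n)$, or $\GSO(2n)$ with $n \neq 1$. Then $\Aut(Y; X) \to \Aut(G)$ is an isomorphism. Hence every twisted form of $G$ is $\GU(Y'; X')^\circ$ for a unique, up to isomorphism, twisted form $X' \subseteq Y'$ of the pair.
\end{theorem}
\begin{proof}
For $n = 0$ everything is trivial. Otherwise the ring of $Y$ is the tensor product of $R$ and its own center $K \times K$. Therefore $\Aut(Y; X) = \PU(X) \times \Z / 2\Z$. The identity component of this group is $G / \Cent(G)$. The second factor acts by $g \mapsto \lambda(g)^{-1} g$, so it fixes the derived subgroup $G'$ and inverts the scalars. By theorem \ref{main} for $G'$, the composition
$$\Gamma \times \Z / 2\Z \to \Out(G) \hookrightarrow \Out(G') \times \{\pm 1\}$$
is bijective. So the first arrow is bijective, and \eqref{sga} applies. Pairs descend by lemma \ref{descent}.
\end{proof}

The group $\GSO(2n + 1)$ is the direct product of its derived subgroup $\SO(2n + 1)$ and its center $\GL(1)$. The same then holds for its twisted forms, and theorem \ref{main} describes both factors.

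An isometry of $M$ acts on the Clifford algebra, and $\mu_2$ acts trivially on the even part. This is the action induced from $R = M \otimes M$, whose image generates the even part. So $\PU(\AO(N, K^m))$ acts on $\Spin(N)^m$.

\begin{theorem}\label{spin}
The homomorphism $\PU(\AO(N, K^m)) \to \Aut(\Spin(N)^m)$ is an isomorphism, except for $N \in \{2, 8\}$ with $m \geq 1$ and $N \in \{0, 1, 4\}$ with $m \geq 2$. Outside these cases the twisted forms of $\Spin(N)^m$ correspond bijectively to those of $\AO(N, K^m)$.
\end{theorem}
\begin{proof}
For $m = 0$ there is nothing to prove. For $N \leq 1$ and $m = 1$ the spin group is $\mu_2$, and both automorphism groups are trivial. For $N \geq 3$ the group $\Spin(N)^m$ is simply connected, and its adjoint group $\PSO(N)^m$ acts by inner automorphisms. So the proof of theorem \ref{main} for simply connected groups applies unchanged. The twisted form attached to $X'$ is the simply connected cover of $\U(X')^\circ$.
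\end{proof}

The cases $(N, m) = (2, 1)$ and $N = 4$, $m \geq 2$ are not excluded in \cite[theorem 3]{Twisted}, but they have to be. In the first one the homomorphism is $\Gm \rtimes \Z / 2\Z \to \Z / 2\Z$. In the second one it induces the proper inclusion $(\Z / 2\Z) \wr \mathrm S_m < \mathrm S_{2m}$ on components. No twisted forms are lost, since $\Spin(2) \cong \GL(1)$ and $\Spin(4)^m \cong \Sp(2)^{2m}$ are covered by theorem \ref{main}. That theorem also covers $\SL(2)^m \cong \Sp(2)^m$, $\PGL(2)^m \cong \PSp(2)^m$, $\PSO(4)^m \cong \PSp(2)^{2m}$, and $\SO(2) \cong \PSO(2) \cong \GL(1)$.

\section{Isotropic groups}

Nothing above depends on this section. Let $\Spec(K)$ be connected, and let $G$ be a nontrivial adjoint group scheme of classical type that is not a direct product. Then $G$ is a twisted form of a power of a split simple group, and the finite \'etale scheme $F$ of its simple factors is connected \cite[Exp. XXIV, \S 5]{SGA3}. Its isotropic rank is at least $n$ if it contains $\Gm^n$. This is the case to which \cite[theorem 4]{Twisted} is reduced in its proof. For a product the theorem below is applied to each factor.

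In a tight algebra an orthogonal hyperbolic family of rank $r$ amounts to pairwise orthogonal idempotents $p_i \in R$, $1 \leq |i| \leq r$, with $\inv{p_i} = p_{-i}$ and $\kappa(p_i) = 0$. The further requirement in \cite{Twisted}, that all $p_i + p_{-i}$ generate the same ideal, holds in both cases below.

\begin{theorem}
Let $n \geq 3$. Then $G$ contains $\Gm^n$ if and only if $G \cong \PU(X)^\circ$ for a classical algebra $X$ that has an orthogonal hyperbolic family either of rank $n$ with all $R p_i R = R$, or of rank $n + 1$ with all $R (p_i + p_{-i}) R = R$.
\end{theorem}
\begin{proof}
A family of rank $r$ gives the homomorphism $\Gm^r \to \U(X)$, $t \mapsto 1 + \sum_i (t_i - 1) p_i$, where $t_{-i} = t_i^{-1}$. This torus acts on $p_i R p_j$ by $t_i / t_j$. In the first case all the characters $t_i^2$ occur in $R$. In the second case one of $t_i t_j^{\pm 1}$ occurs for all $i$ and $j$. Either way the image in $G$ is a split torus of rank at least $n$.

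Conversely, let $\Gm^n \cong S \leq G$. Theorem \ref{main} provides $X$ unless the factors have type $\mathsf D_4$. In that case we argue as with Tits indices. Fix a cocharacter $\nu$ of $S$ on which no nonzero weight of the Lie algebra of $G$ vanishes. Locally choose a maximal torus containing $S$ and simple roots that are non-negative on $\nu$. Such choices correspond to Borel pairs in the centralizer of $S$, so they are locally conjugate under this centralizer. Hence restriction of simple roots to $S$ is a well-defined locally constant function on the Dynkin scheme of $G$. Its values generate the character lattice of $S$, so there are at least three of them. The central nodes form a copy of $F$. Therefore the triple cover of $F$ formed by the outer nodes is disconnected, and it has a section. This section reduces the structure group of $G$ from $(\PSO(8) \rtimes \mathrm S_3) \wr \mathrm S_m$ to $\PU(\AO(8, K^m))$. So $X$ exists in all cases.

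The derived subgroup $G'$ of $\U(X)^\circ$ is a central extension of $G$ by a finite group scheme, killed by some integer $d > 0$. Local lifts $\tilde s \in G'$ of points of $S$ commute, since their commutator is bimultiplicative and $S$ is locally $d$-divisible. So $\lambda(s) = \tilde s^{\,d}$ is a homomorphism $S \to G'$ with finite kernel. Write $\lambda(s) = \sum_\chi \chi(s) p_\chi$ with orthogonal idempotents $p_\chi \in R \rtimes K$. Then $\inv{p_\chi} = p_{-\chi}$. For $\chi \neq 0$ we have $p_\chi \in R$, and $\kappa(\lambda(s) p_\chi) = \kappa(p_\chi)$ gives $(\chi(s)^2 - 1) \kappa(p_\chi) = 0$. So $\kappa(p_\chi) = 0$. The characters with $p_\chi \neq 0$ span a lattice of rank $n$, so we obtain a family of rank $n$.

It remains to find the ideals $R p_\chi R$. For an idempotent $p$ of the algebra $A$ from lemma \ref{skolem}, the multiplication formula gives $ApA = IA$ for some ideal $I$ of $K$. If $K$ is local and $I$ is proper, then $p = 0$ by Nakayama's lemma. So an idempotent of $R$ locally generates the product of the factors in which it is nonzero. These factors form an open and closed part of the scheme $F'$ of factors of $R$. If $F'$ is connected, then $R p_\chi R = R$ whenever $\chi \neq 0$ and $p_\chi \neq 0$, as required.

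The scheme $F'$ is $F$, or a double cover of $F$ in the linear case. So if it is disconnected, then $R = C \times C^{\mathrm{op}}$ for an Azumaya algebra $C$ over $F$. The first component $\sum_\chi \chi(s) f_\chi$ of $\lambda(s)$ has reduced norm $1$. Hence the characters with $f_\chi \neq 0$ satisfy a linear relation with positive coefficients. They span a lattice of rank $n$, so there are at least $n + 1$ of them. For each of them $C f_\chi C = C$. The map $\kappa$ vanishes on $(f_\chi, 0)$ and on its conjugate, because $\Lambda$ is maximal. These idempotents give a family of the second kind.
\end{proof}

\end{document}
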